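# Faithful and principal zero-dimensional extensions of effective dynamical systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Barbieri, Carrasco-Vargas and Rojas proved that an effective action of a finitely generated, recursively presented group is a factor of an effective zero-dimensional action. We show that, for infinite groups, this extension can be chosen to add no entropy. If the word problem is decidable, it can also be chosen free, with the same simplex of invariant measures, and minimal when the original system is minimal. Without the computability claims, these conclusions hold for every action of every countably infinite group. Finally, we replace recursive presentability by a necessary and sufficient condition, and we show by examples that neither hypothesis on the word problem can be dropped.

## 1. Introduction

Coding orbits by symbols is a basic way of studying a dynamical system. For group actions it has gained importance through simulation theorems, which realize computable zero-dimensional actions as factors of subshifts of finite type [Ho, BSS]. The following result carries those theorems over to general metric spaces. It is the main theorem of Chapter 4 of Carrasco-Vargas's thesis [CV].

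**Theorem** ([BCR, Theorem A]). *Every effective dynamical system of a finitely generated and recursively presented group is a topological factor of a computable action on an effectively closed subset of $\{0,1\}^{\mathbb N}$.*

The extension built there codes orbits by overlapping covers. Every visit to an overlap permits a free choice of symbol, so the extension can be much more complicated than the system it codes. For the trivial action on $[0,1]$, it already contains a full shift.

**Question.** Can the extension be chosen to add neither entropy nor invariant measures? What is the exact hypothesis for an effective zero-dimensional extension to exist?

### Known results

An extension is *faithful* if every invariant measure has exactly one lift, and *principal* if it has zero relative entropy. Downarowicz and Huczek [DH] constructed faithful principal zero-dimensional extensions for $\mathbb Z$-actions. Huczek [Hu] did so for free actions of amenable groups. For non-free actions of amenable groups he obtained principal extensions that need not be faithful. These results make no computability claims, and we know of no analogue for nonamenable groups. Subsequent work on [BCR] by Barbieri and Poirier [BP] concerns the opposite problem of describing the factors of effective systems.

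### Results

Definitions are given in Section 2. By a *computable zero-dimensional extension* we mean a computable action on an effectively closed subset of $\{0,1\}^{\mathbb N}$, together with a computable factor map.

**Theorem A.** *Let $G$ be a countably infinite group and $X$ a $G$-system. There is a zero-dimensional extension $\pi\colon Y\to X$ such that:*

1. *$G$ acts freely on $Y$;*
2. *$\pi$ is faithful;*
3. *$\pi$ is principal;*
4. *$Y$ is minimal if $X$ is minimal;*
5. *if $G$ is sofic, then $Y$ and $X$ have the same topological entropy for every sofic approximation.*

*If $G$ is finitely generated with decidable word problem and $X$ is computable, then $\pi\colon Y\to X$ can be taken to be a computable zero-dimensional extension.*

Taking $X$ to be a point strengthens Elek's theorem [E] that every countably infinite group has a free minimal Cantor action with an invariant measure.

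**Corollary.** *Every countably infinite group has a free, minimal, uniquely ergodic action on the Cantor set with zero Rokhlin entropy.*

Under the hypothesis of [BCR] we prove the following.

**Theorem B.** *Let $G$ be infinite, finitely generated and recursively presented. Every computable $G$-system has a computable zero-dimensional extension that is principal and to which every invariant measure lifts. Every essentially free invariant measure has exactly one lift.*

The next result identifies the exact hypothesis for existence. Recursive presentability gives the case $H_n=N$.

**Theorem C.** *Let $G=F/N$, where $F$ is a finitely generated free group, and let $X$ be a computable $G$-system with metric $d$. The following are equivalent.*

1. *$X$ has a computable zero-dimensional extension.*
2. *There is a uniformly recursively enumerable sequence of subgroups $H_n\leqslant F$ containing $N$ such that $d(hx,x)\le 2^{-n}$ for all $h\in H_n$ and $x\in X$.*

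Finally, the hypotheses on the word problem in Theorems A and B cannot be removed.

**Theorem D.**

1. *There is a computable action of a three-generated solvable group on the circle that is not a factor of any zero-dimensional effective dynamical system of that group.*
2. *There is an infinite finitely presented group whose trivial action on $[0,1]$ has no faithful computable zero-dimensional extension.*

To prove Theorem A, we take an inverse limit of symbolic approximations decorated with proper colorings. The strategy of successively narrowing the set of lifts around a canonical one, obtained from random thresholds, comes from [DH, Hu]. What replaces amenability is Lemma 3.2, which derandomizes a local rule on tiles that may have large boundary.

That lemma uses the method of conditional expectations [AS], applied cluster by cluster as in distributed computing [GHK]. Greedy constructions along colorings are standard [KST], as are random trial colorings and shifted grids. Forcing minimality by planting patterns follows Weiss [W] and Elek [E].

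### Organization of this paper

Section 2 fixes terminology. Section 3 contains the local constructions, and Section 4 applies them to symbolic approximations. Theorems A and B are proved in Section 5, and Theorems C and D in Section 6.

## 2. Preliminaries

### 2.1. Systems and extensions

A **$G$-system** is a nonempty compact metrizable space on which $G$ acts by homeomorphisms. All measures are Borel probability measures. A factor map $\pi\colon Y\to X$ is **faithful** if every invariant measure on $X$ is the image of exactly one invariant measure on $Y$.

The map $\pi$ is **principal** if, for every ergodic measure $\nu$ on $Y$ and every $\varepsilon>0$, there is a countable Borel partition $\alpha$ with Shannon entropy $H_\nu(\alpha)<\varepsilon$ whose translates, together with $\pi$, generate the Borel sets of $Y$ modulo $\nu$. That is, the relative Rokhlin entropy [S] vanishes.

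For amenable $G$, the conditional entropy of $\nu$ over $X$ is at most $H_\nu(\alpha)$. So a principal map is then principal in the sense of [DH, Hu], and it preserves topological entropy.

### 2.2. Computability

We follow [CV, Chapters 2 and 4]. A **computable system** is an action of a finitely generated group by computable maps on a recursively compact subset of a computable metric space. An **effective dynamical system** (EDS) is a system conjugate to a computable one. We use the following facts from [CV].

- Inside a recursively compact set, being effectively closed is equivalent to being recursively compact, and emptiness of such a subset is semi-decidable.
- Recursive compactness is preserved by computable images and uniform countable products.
- A computable injection on a recursively compact set has a computable inverse.
- A zero-dimensional EDS is conjugate to a computable action on an effectively closed subset of $\{0,1\}^{\mathbb N}$.

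### 2.3. Shift spaces

The group $G$ acts on $A^G$ by $(gz)(h)=z(g^{-1}h)$. A **block map** is a continuous equivariant map between subshifts. Any procedure with boundedly many rounds, in which each site $g$ applies a fixed rule to a bounded neighborhood $gE$, defines a block map. Ties are broken by applying a fixed enumeration of $G$ to relative positions. Local rules return a default symbol on patterns where the procedure cannot be carried out, so they are defined on full shifts.

Let $K=[0,1]^{\{1,2,\dots\}}$. Given a $G$-system $X$ and a dense sequence $(s_i)$ in the ambient metric space, put $\iota(x)_i=\min\{1,d(x,s_i)\}$. The map $x\mapsto(\iota(g^{-1}x))_{g\in G}$ embeds $X$ equivariantly in $K^G$.

If $G=F/N$ and $X$ is computable, the same formula identifies $X$ computably with an effectively closed subset of $K^F$. When the word problem is decidable, it identifies $X$ with an effectively closed subset of $K^G$.

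We also use the **mass transport principle**. Suppose that $e(g,h;z)$ is bounded and Borel, vanishes unless $g^{-1}h$ lies in a fixed finite set, and satisfies $e(tg,th;tz)=e(g,h;z)$. Since $e(g,1;z)=e(1,g^{-1};g^{-1}z)$, every invariant measure $\nu$ satisfies
$$\int\sum_g e(g,1;z)\,d\nu=\int\sum_h e(1,h;z)\,d\nu. \tag{1}$$

## 3. Local constructions from colorings

In this section and the next, $G$ is countably infinite. Let $D\subset G$ be finite and symmetric, with $1\in D$. The **$D$-neighbors** of $g$ are the sites $gu$ with $u\in D\smallsetminus\{1\}$. A **$D$-coloring** is a map $c\colon G\to\{1,\dots,2|D|\}$ that takes different values at $D$-neighbors. These maps form a subshift $\operatorname{Col}(D)$. Partial $D$-colorings are defined in the same way on subsets of $G$.

### 3.1. Completing and sampling colorings

Suppose that $c'$ is a configuration over a finite ordered alphabet that takes different values at $D$-neighbors. Any partial $D$-coloring can be **completed along $c'$** as follows. Go through the values of $c'$ in increasing order, and give each uncolored site with the current value the least color absent from its neighbors. Sites treated simultaneously are not neighbors, so the result is a $D$-coloring. This is a block map of $c'$ and the partial coloring.

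To sample a coloring, let $\xi_t(g)$, for $t\ge1$ and $g\in G$, be independent and uniform in $\{1,\dots,2|D|\}$. In round $t$, an uncolored site $g$ takes the color $\xi_t(g)$ unless some neighbor already has that color or some uncolored neighbor proposes it in the same round.

Each neighbor excludes one value, so $g$ succeeds with conditional probability at least $1/2$. Write $\gamma_\ell(\xi)$ for the partial coloring after $\ell$ rounds. Its value at $g$ depends only on $\xi_1,\dots,\xi_\ell$ restricted to $gD^\ell$, and
$$\mathbb P\big(\gamma_\ell(\xi)\text{ is undefined at }g\big)\le2^{-\ell}. \tag{2}$$
Running the process forever gives an invariant measure on $\operatorname{Col}(D)$.

### 3.2. Tilings

**Lemma 3.1.** *Let $B\subset G$ be finite with $1\in B$, let $U=BB^{-1}$, and let $D\supset U$. There is a block map that assigns to each $c\in\operatorname{Col}(D)$ a set $C\subset G$ of centers and a partition of $G$ into tiles $T_g$, $g\in C$, such that*
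$$gB\subset T_g\subset gU.$$
*The partition depends only on $C$.*

*Proof.* Go through the colors in order. Add a site $g$ of the current color to $C$ if $gB$ is disjoint from $g'B$ for all previously chosen $g'$. Distinct sites $g,g'$ of equal color have $gB\cap g'B=\emptyset$. Hence $C$ is maximal subject to the sets $gB$, $g\in C$, being disjoint, and so $CU=G$.

Order $U$ with the elements of $B$ first. Assign $h\in G$ to the center $hu^{-1}$, where $u\in U$ is the first element with $hu^{-1}\in C$. If $h\in gB$ with $g\in C$, then this first $u$ lies in $B$, and disjointness forces $hu^{-1}=g$. ∎

Apply (1) to the indicator of "$g\in C$ and $h\in T_g$". For every invariant measure $\nu$ on a system that carries such a coloring, we get
$$\int \mathbf 1_{\{1\in C\}}\,|T_1|\,d\nu=1. \tag{3}$$

### 3.3. Derandomization

The following lemma shows that a coloring can imitate independent randomness, however the coloring is correlated with the input.

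**Lemma 3.2.** *Let $A$ and $\Omega$ be finite sets, let $V\subset G$ be finite, and let $f\colon(A\times\Omega)^V\to\{0,1\}^q$. Write $\bar f(a)$ for the average of $f(a|_V,\omega)$ over $\omega\in\Omega^V$. For every $\delta>0$ and every sufficiently large finite symmetric $D'\subset G$, there is a block map*
$$\Psi\colon A^G\times\operatorname{Col}(D')\to\Omega^G$$
*such that every invariant measure $\nu$ on its domain satisfies*
$$\Big\|\int f\big((a,\Psi(a,c))|_V\big)\,d\nu-\int\bar f(a)\,d\nu\Big\|_2\le\delta .$$

*Proof.* Choose $B\ni1$ with $r=|B|\ge q|V|^3/\delta^2$, and put $U=BB^{-1}$. Let $D'$ contain $UV^{-1}VU$. Tile $G$ using Lemma 3.1. If two distinct tiles meet the same set $hV$, then their centers are $D'$-neighbors and so have different colors.

For a partial assignment $\omega$ of symbols of $\Omega$ to sites, let $m(h,\omega)\in[0,1]^q$ be the expected value of $f$ on the window $hV$ when the unassigned sites are filled independently and uniformly. We start from the empty assignment $\omega_0$. At step $t=1,\dots,2|D'|$ we obtain $\omega_t$ by filling the tiles whose centers have color $t$.

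For such a center $g$ and a filling $b\in\Omega^{T_g}$, put
$$\Delta_g(b)=\sum_{h\in T_gV^{-1}}\big[m(h,\omega_{t-1}\cup b)-m(h,\omega_{t-1})\big].$$
Suppose that $b$ is uniformly random. Each summand has mean zero, has coordinates in $[-1,1]$, and depends only on the restriction of $b$ to $hV\cap T_g$. There are at most $|T_g||V|$ summands, and each is independent of every other summand with at most $|V|^2$ exceptions. Therefore
$$\mathbb E\|\Delta_g(b)\|_2^2\le q|V|^3|T_g|\le\delta^2|T_g|^2 .$$
Fill $T_g$ with the first $b$ that minimizes $\|\Delta_g(b)\|_2$, and write $\Delta_g$ for the resulting vector. Thus $\|\Delta_g\|_2\le\delta|T_g|$. The final assignment defines the block map $\Psi$.

Let $e(g,h)$ be the summand of $\Delta_g$ indexed by $h$, or zero if there is no such summand. A window $hV$ meets at most one of the tiles filled at any given step. Telescoping over the steps therefore gives
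$$f\big((a,\Psi(a,c))|_V\big)-\bar f(a)=\sum_g e(g,1).$$
By (1), the integral of the right side equals $\int\mathbf 1_{\{1\in C\}}\Delta_1\,d\nu$. By (3), its norm is at most $\delta$. ∎

## 4. Symbolic approximations and their reductions

Fix a $G$-system $X\subset K^G$. A **type** is a pair $\tau=(k,D)$, with $k\ge1$ and $D$ as in Section 3. Put
$$Q_k=(2^{-k}\mathbb Z\cap[0,1])^k,\qquad A_\tau=Q_k\times\{1,\dots,2|D|\}.$$
The **approximation** of type $\tau$ is the compact invariant set
$$P_\tau=\big\{(x,a,c)\in X\times Q_k^G\times\operatorname{Col}(D):\ |a(g)_i-x(g)_i|\le2^{1-k}\text{ for all }g\in G,\ i\le k\big\}.$$
We write $z=(a,c)\in A_\tau^G$.

A **reduction** is a map $\varphi\colon P_{\tau'}\to P_\tau$ of the form $\varphi(x,z')=(x,\Phi(z'))$, where $\Phi$ is a block map and $\tau'=(k',D')$ satisfies $k'>k$ and $D'\supset D$. Reductions need not be surjective.

For $\theta\in[0,1)$, define the rounding map
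$$R_\theta(s)=2^{-k}\lfloor2^ks+\theta\rfloor .$$
It sends $[0,1]$ into $2^{-k}\mathbb Z\cap[0,1]$ and moves points by less than $2^{-k}$. Hence, if $k'>k$ and $(x,a',c')\in P_{\tau'}$, every rounding of $a'(g)_i$ is within $2^{1-k}$ of $x(g)_i$.

In particular, rounding with $R_0$ and completing the empty coloring along $c'$ defines a reduction whenever $k'>k$ and $D'\supset D$. We call it the **basic reduction**.

**Lemma 4.1.** *Every point of $X$ lifts to $P_\tau$, and every invariant measure on $X$ lifts to an invariant measure on $P_\tau$.*

*Proof.* Put $a(g)_i=R_0(x(g)_i)$, and sample $c$ independently of $x$ as in Section 3.1. ∎

We now construct three reductions, which will control entropy, invariant measures and minimality in turn.

### 4.1. Reducing entropy

**Lemma 4.2.** *For every type $\tau$ and every $\varepsilon>0$, there are a reduction $\varphi\colon P_{\tau'}\to P_\tau$, a subshift $S$ whose alphabet contains $0$, and a continuous equivariant map $s\colon P_{\tau'}\to S$ such that:*

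1. *$\varphi(x,z')$ is determined by $x$ and $s(x,z')$;*
2. *under every invariant measure on $S$, the symbol at $1$ has Shannon entropy at most $\varepsilon$ and is nonzero with probability at most $\varepsilon$.*

*Proof.* Let $B\ni1$ have $r\ge2$ elements, where $r$ will be chosen below. Put
$$U=BB^{-1},\qquad D'=UDU,\qquad J=kr^2+1.$$
Choose $k'>k$ with $2^{k+1-k'}<1/(2J)$. Given $(x,a',c')\in P_{\tau'}$, tile $G$ from $c'$ by Lemma 3.1.

For a center $g$, let $j_g\in\{0,\dots,J-1\}$ be the least $j$ such that all the numbers
$$2^ka'(h)_i+j/J\qquad(h\in T_g,\ i\le k)$$
are at distance at least $1/(2J)$ from $\mathbb Z$. Such a $j$ exists because there are at most $kr^2$ pairs $(h,i)$, and each excludes at most one value of $j$. For $h\in T_g$, put $a(h)_i=R_{j_g/J}(a'(h)_i)$. By the choice of $k'$,
$$a(h)_i=R_{j_g/J}(x(h)_i). \tag{4}$$

Next, label each $h\in T_g$ by the pair $(c'(g),g^{-1}h)$. Two $D$-neighbors in the same tile have different second entries. Two $D$-neighbors in different tiles have centers that are $D'$-neighbors, so they have different first entries. Let $c$ be the completion of the empty coloring along these labels. This defines $\varphi$.

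Put $s(g)=(j_g,c'(g))$ at centers and $s(g)=0$ elsewhere. Then $s$ determines the tiling and $c$. By (4), $s$ and $x$ together determine $a$. This proves the first claim.

Let $S$ consist of all configurations over this alphabet for which the sets $gB$ with $s(g)\ne0$ are pairwise disjoint. The events $\{s(b^{-1})\neq0\}$, $b\in B$, are disjoint, so every invariant measure gives $\{s(1)\ne0\}$ probability at most $1/r$. The entropy of $s(1)$ is therefore at most
$$H\big(\tfrac1r,1-\tfrac1r\big)+\tfrac1r\log\big(2(kr^2+1)r^4|D|\big).$$
For large $r$, both bounds are less than $\varepsilon$. ∎

### 4.2. Reducing the set of lifts

**Lemma 4.3.** *For every type $\tau$, finite $W\subset G$ and $\varepsilon>0$, there is a reduction $\varphi\colon P_{\tau'}\to P_\tau$ with the following property. If $\nu$ and $\nu'$ are invariant measures on $P_{\tau'}$ with the same marginal on $X$, then the distributions of $z|_W$ under $\varphi_*\nu$ and $\varphi_*\nu'$ are at $\ell^1$-distance at most $\varepsilon$.*

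*Proof.* Let $q=|A_\tau^W|$ and $\delta=\varepsilon/(4q+2)$. Choose $\ell$, $J$ and $k'>k$ with
$$|W|2^{-\ell}\le\delta,\qquad 2k|W|\big(2^{k+1-k'}+1/J\big)\le\delta .$$

We first describe the ideal distribution. Given $x$, round each $x(g)_i$ with its own independent uniform threshold $\theta(g)_i\in[0,1)$. Independently, run the random coloring for $\ell$ rounds. For $p\in A_\tau^W$, let $\lambda_p(x)$ be the probability that all of $W$ is colored and that the resulting pattern on $W$ is $p$. By (2),
$$\sum_p\lambda_p(x)\ge1-\delta .$$

Now discretize this procedure. Put
$$\Omega=\{0,\tfrac1J,\dots,\tfrac{J-1}J\}^k\times\{1,\dots,2|D|\}^\ell .$$
Given $a'\in Q_{k'}^G$ and $\omega=(\theta,\xi)\in\Omega^G$, set
$$a(g)_i=R_{\theta(g)_i}(a'(g)_i),\qquad \gamma=\gamma_\ell(\xi). \tag{5}$$
Let $f_p(a',\omega)$ be the indicator that $\gamma$ is defined on $W$ and $(a,\gamma)|_W=p$. It depends only on the window $V=WD^\ell$.

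Suppose that $a'$ approximates $x$ to within $2^{1-k'}$. Couple a uniform threshold $\theta$ with $\lfloor J\theta\rfloor/J$. The ideal and discrete roundings of a coordinate can differ only if $2^kx(g)_i+\theta$ is within $2^{k+1-k'}+1/J$ of an integer. A union bound gives
$$|\bar f_p(a')-\lambda_p(x)|\le\delta. \tag{6}$$

Apply Lemma 3.2 to $f=(f_p)_p$ and $\delta$, obtaining $D'\supset D$ and $\Psi$. Define $\varphi$ by using $\omega=\Psi(a',c')$ in (5) and then completing $\gamma$ along $c'$. This is a reduction, and its output on $W$ is $p$ whenever $f_p=1$.

Let $\mu$ be the common marginal of $\nu$ and $\nu'$. By Lemma 3.2 and (6), both $\varphi_*\nu$ and $\varphi_*\nu'$ give the pattern $p$ probability at least
$$\beta_p=\int\lambda_p\,d\mu-2\delta .$$
Two probability vectors that dominate $(\beta_p)_p$ are at $\ell^1$-distance at most
$$2\Big(1-\sum_p\beta_p\Big)\le2(2q+1)\delta=\varepsilon. \qquad ∎$$

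### 4.3. Planting patterns

**Lemma 4.4.** *Suppose that $X$ is minimal. For every type $\tau$ and finite $W\subset G$, there is a reduction $\varphi\colon P_{\tau'}\to P_\tau$ such that the same patterns with support $W$ appear in $\Phi(z')$ for all $(x,z')\in P_{\tau'}$.*

*Proof.* Consider the patterns $p=(p^a,p^c)\in A_\tau^W$ for which $p^c$ is a partial $D$-coloring. Put
$$e_p(x)=\max_{h\in W,\ i\le k}|p^a(h)_i-x(h)_i|,\qquad m_p=\min_{x\in X}e_p(x).$$
Choose a rational $\rho\in(2^{-k},2^{1-k})$ different from every $m_p$, and let $\mathcal L=\{p:m_p<\rho\}$. Choose a rational $\eta>0$ with $2^{-k}+\eta\le\rho$ and $m_p<\rho-2\eta$ for all $p\in\mathcal L$. Choose $k'>k$ with $2^{1-k'}\le\eta$.

By minimality and compactness, there is a finite $O\subset G$ such that, for every $x\in X$ and $p\in\mathcal L$, some $u\in O$ satisfies $e_p(u^{-1}x)<\rho-2\eta$. Since $G$ is infinite, we can choose elements $v_p$, $p\in\mathcal L$, for which the sets $v_pOWD$ are pairwise disjoint. Let $B$ be a finite set containing $1$ and all these sets, and put $D'=D\cup BB^{-1}$.

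Given $(x,a',c')\in P_{\tau'}$, construct centers by Lemma 3.1. For each center $g$ and each $p\in\mathcal L$, take the first $u\in O$ with
$$e_p\big((gv_pu)^{-1}a'\big)\le\rho-\eta,$$
and write $p$ on $gv_puW$. Such a $u$ exists by the choice of $O$ and $k'$. The sets $gv_puWD$ are pairwise disjoint, so the written colors form a partial $D$-coloring. Complete it along $c'$, and at unwritten sites obtain $a$ by rounding $a'$ with $R_0$.

Every coordinate of $a$ is within $\rho$ of the corresponding coordinate of $x$, so this is a reduction. For the same reason, every pattern $p$ with support $W$ that appears in the output has $m_p\le\rho$, and hence belongs to $\mathcal L$. Conversely, every element of $\mathcal L$ has been written. ∎

### 4.4. Computability of the reductions

**Remark 4.5.** The basic reduction and the reductions of Lemmas 4.2 and 4.3 do not depend on $X$. Their parameters are chosen by explicit inequalities, and their local rules by finite searches. A single algorithm therefore computes them from their inputs, given the multiplication table of $G$ as an oracle.

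Lemma 4.4 is also effective when $G$ has decidable word problem and $X$ is computable and minimal. For rational $t$, the inequality $m_p>t$ is semi-decidable by recursive compactness. By minimality, $m_p<t$ holds exactly when finitely many translates of $\{e_p<t\}$ cover $X$, which is also semi-decidable. Thus $\rho$, $\mathcal L$, $\eta$ and $O$ can be found by search.

## 5. Proof of the main results

### 5.1. Proof of Theorem A

Embed $X$ in $K^G$. Let $E_n$ be an increasing sequence of finite symmetric sets with union $G$. Starting from $\tau_1=(1,\{1\})$, we construct types $\tau_n=(k_n,D_n)$ and reductions $\varphi_n\colon P_{n+1}\to P_n$ with block maps $\Phi_n$. Here $P_n=P_{\tau_n}$.

Once $\tau_n$ has been defined, choose a finite set $W_n$ such that $z_n|_{W_n}$ determines $z_m|_{E_n}$ for all $m\le n$, where $z_m=\Phi_m\cdots\Phi_{n-1}(z_n)$. Then choose $\varphi_n$ according to the residue of $n$ modulo $4$.

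- If $n\equiv0$, use the basic reduction from $(k_n+1,D_n\cup E_n)$.
- If $n\equiv1$, use Lemma 4.2 with $\varepsilon=2^{-n}$. Call the resulting map $s_n\colon P_{n+1}\to S_n$.
- If $n\equiv2$, use Lemma 4.3 with $W_n$ and $\varepsilon=2^{-n}$.
- If $n\equiv3$, use Lemma 4.4 with $W_n$ when $X$ is minimal, and a basic reduction otherwise.

Define
$$Y=\big\{(x,z_1,z_2,\dots):\ (x,z_n)\in P_n\text{ and }z_n=\Phi_n(z_{n+1})\text{ for all }n\big\},$$
and let $\pi$ be the projection to $x$.

Writing $z_n=(a_n,c_n)$, we have $x(g)_i=\lim_na_n(g)_i$. So $Y$ embeds in $\prod_nA_{\tau_n}^G$ and is zero-dimensional. Moreover, every clopen subset of $Y$ is determined by $z_n|_{W_n}$ for all large $n$. By Lemma 4.1, each fiber of $\pi$ is an inverse limit of nonempty compact sets, so $\pi$ is onto.

**Freeness.** If $g\ne1$, then $g^{-1}\in D_n$ for some $n$. Hence $(gc_n)(1)=c_n(g^{-1})\ne c_n(1)$, and $g$ has no fixed point in $Y$.

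**Faithfulness.** Let $\mu$ be an invariant measure on $X$. By Lemma 4.1, its invariant lifts to $P_n$ form a nonempty compact set. These sets form an inverse system, and any element of their inverse limit defines an invariant lift of $\mu$ to $Y$.

Given two such lifts, apply Lemma 4.3 to their images on $P_{n+1}$, for $n\equiv2$. Their distributions of $z_n|_{W_n}$ are $2^{-n}$-close. Letting $n\to\infty$, the two lifts agree on all clopen sets and are therefore equal.

**Principality.** Fix $n_0$, and let $S=\prod S_n$, with the product taken over $n\ge n_0$ such that $n\equiv1$. The pair $(x,s_n)$ determines $z_n$, and hence all earlier levels. Consequently,
$$Y\longrightarrow X\times S,\qquad y\longmapsto\big(x,(s_n)_n\big) \tag{7}$$
is an equivariant embedding.

Partition $S$ according to the sequence $(s_n(1))_n$. The translates of this partition generate the Borel sets of $S$. Under any invariant measure, the Borel–Cantelli lemma shows that the sequence almost surely has only finitely many nonzero terms. The partition is therefore countable modulo null sets, and its entropy is at most $\sum_{n\ge n_0}2^{-n}=2^{1-n_0}$. Pulling it back through (7) and letting $n_0\to\infty$ shows that $\pi$ is principal.

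**Minimality.** Suppose that $X$ is minimal, and let $y,y'\in Y$. For $n\equiv3$, the pattern $z'_n|_{W_n}$ appears in $z_n$ by Lemma 4.4. These patterns define a neighborhood basis at $y'$, so the orbit of $y$ meets every neighborhood of $y'$.

**Sofic entropy.** Let $\Sigma=(\sigma_i\colon G\to\operatorname{Sym}(V_i))_i$ be a sofic approximation. For a $G$-system $Z$ with metric $d$, a finite $E\subset G$ and $\delta>0$, let $\operatorname{Map}_i(Z,E,\delta)$ be the set of maps $\psi\colon V_i\to Z$ such that
$$\frac1{|V_i|}\sum_{v\in V_i}d\big(\psi(\sigma_i(g)v),g\psi(v)\big)<\delta\qquad\text{for all }g\in E.$$
Let $N_\varepsilon$ denote the largest size of an $\varepsilon$-separated subset in the averaged metric. Then
$$h_\Sigma(Z)=\sup_{\varepsilon>0}\ \inf_{E,\delta}\ \limsup_i\frac1{|V_i|}\log N_\varepsilon\big(\operatorname{Map}_i(Z,E,\delta)\big).$$

We use the following standard facts [KL, Chapter 10]. The invariant $h_\Sigma$ does not increase on passing to a subsystem, and it is subadditive under products. It equals the supremum of the sofic entropies of the invariant measures, each of which is bounded by the Shannon entropy of any generating partition. Applied to (7), these facts give $h_\Sigma(Y)\le h_\Sigma(X)+2^{1-n_0}$ for every $n_0$.

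For the reverse inequality, give $\widehat Y=X\times\prod_nA_{\tau_n}^G$ a metric for which the projection to $X$ is $1$-Lipschitz. It suffices to prove the following claim, since it transfers separated sets from $X$ to $Y$ with a loss of at most $2\delta$ in separation.

> Given $E$ and $\delta$, there are $E'$ and $\delta'$ such that, for large $i$, every $\psi\in\operatorname{Map}_i(X,E',\delta')$ is within average distance $\delta$ of $\pi\circ\tilde\psi$ for some $\tilde\psi\in\operatorname{Map}_i(Y,E,\delta)$.

Define a continuous equivariant map $\Theta_n\colon X\times A_{\tau_n}^G\to\widehat Y$ by keeping $x$ and $z_n$, computing the earlier levels with the maps $\Phi_m$, and making the later levels constant. The set $\Theta_n(P_n)$ satisfies all the defining conditions of $Y$ up to level $n$. By compactness, we may fix $n$ so that it lies in any prescribed neighborhood of $Y$.

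Join each $v\in V_i$ to the vertices $\sigma_i(u)v\neq v$, for $u\in D_n\smallsetminus\{1\}$. This graph has degree less than $2|D_n|$, so it has a proper coloring with $2|D_n|$ colors. Let $\kappa(v)\in A_{\tau_n}$ consist of the color of $v$ and the $R_0$-rounding of the first $k_n$ coordinates of $\psi(v)(1)$. Put
$$z^v(h)=\kappa\big(\sigma_i(h^{-1})v\big).$$

Take $E'$ large, $\delta'$ small and $i$ large. Then $v\mapsto(\psi(v),z^v)$ is as nearly equivariant as we wish. Moreover, for all but an arbitrarily small fraction of the vertices, $(\psi(v),z^v)$ satisfies the defining conditions of $P_n$ on any prescribed finite window. Indeed, $\sigma_i$ is asymptotically multiplicative and free, and rounding leaves a margin of $2^{-k_n}$. By compactness, these pairs are as close to $P_n$ as we wish.

Let $\tilde\psi(v)$ be a point of $Y$ nearest to $\Theta_n(\psi(v),z^v)$. Uniform continuity of $\Theta_n$ and of the elements of $E$ gives the claim.

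**Computability.** Suppose that $G$ has decidable word problem and $X$ is computable. By Remark 4.5, the types and block maps form a computable sequence. Hence $Y$ is effectively closed in the recursively compact set $\widehat Y$.

Forgetting $x$ is a computable injection on $Y$. Its image is effectively closed in $\prod_nA_{\tau_n}^G$, which is computably homeomorphic to $\{0,1\}^{\mathbb N}$, and its inverse is computable. Both the shift action and $\pi$ are therefore computable on this image. ∎

*Proof of the Corollary.* Apply Theorem A to a one-point system. An infinite minimal system has no isolated points, so $Y$ is a Cantor set. ∎

### 5.2. Proof of Theorem B

Write $G=F/N$, with $N$ recursively enumerable. We cannot run the preceding construction on $G$ directly, because we cannot recognize distinct elements. Instead, we run it on all infinite quotients of $G$ at once. Put
$$\mathcal N=\{M\trianglelefteq F:\ N\subset M\text{ and }F/M\text{ is infinite}\}\subset\{0,1\}^F .$$
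This set contains $N$, and it is effectively closed. Indeed, being a normal subgroup and containing $N$ are effectively closed conditions. The quotient $F/M$ is infinite exactly when, for every $r$, the ball of radius $r$ in $F$ meets at least $r+1$ cosets of $M$.

For $M\in\mathcal N$, apply Section 5.1 to the group $F/M$ and the whole system $K^{F/M}$, using basic reductions at the steps $n\equiv3$. Call the result $Y_M$. By Remark 4.5, its types and block maps are computed by a single algorithm with oracle $M$.

View $X$ as an effectively closed subset of $K^F$. Let $Y$ be the set of triples $(M,x,z)$ such that $M\in\mathcal N$, $x\in X$, and $(x,z)$ is the pullback to $F$ of a point of $Y_M$. Number the symbols of each alphabet, and encode the $j$-th symbol as $0^j10^\infty$. Then
$$Y\subset\mathcal N\times X\times\{0,1\}^{\mathbb N\times F\times\mathbb N}.$$
Any violation of the defining conditions is detected from finitely much information about $(M,x,z)$, including finitely many oracle queries. So $Y$ is effectively closed.

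Let $F$ act trivially on $M$ and by shifts on $x$ and $z$. Since $N\subset M$, this is an action of $G$. The slice $M=N$ projects onto $X$. As before, $(M,z)$ determines $x$, so forgetting $x$ yields a computable zero-dimensional extension of $X$.

The coordinate $M$ is invariant, so every ergodic measure on $Y$ is concentrated on one slice. That slice is a subsystem of $Y_M$. Principality therefore follows from Theorem A for $F/M$.

Every invariant measure $\mu$ on $X$ has exactly one lift concentrated on the slice $M=N$. On any other slice, $x$ is fixed by some element of $M\smallsetminus N$. If $\mu$ is essentially free, the union of the other slices is null for every lift, so the lift is unique. ∎

## 6. The role of the word problem

### 6.1. An exact criterion

We start with an observation about zero-dimensional systems.

**Lemma 6.1.** *Let $G=F/N$ act computably on an effectively closed set $Y\subset\{0,1\}^{\mathbb N}$. Let $H(m)$ be the subgroup of all $w\in F$ that preserve $Y\cap[u]$ for every word $u$ of length $m$. Then $H(m)$ contains $N$ and is recursively enumerable, uniformly in $m$.*

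*Proof.* Elements of $N$ act trivially. An element $w$ belongs to $H(m)$ exactly when the finitely many effectively closed sets $Y\cap[u]\cap w^{-1}(Y\cap[u'])$, with $u\ne u'$ of length $m$, are all empty. This is semi-decidable. ∎

*Proof of Theorem C.* Suppose that $\pi\colon Y\to X$ is a computable zero-dimensional extension. Given $n$, search for $m$ such that no two points of $Y$ with the same first $m$ symbols have images at distance at least $2^{-n}$. This condition is semi-decidable, and it holds for large $m$ by uniform continuity. The subgroups $H_n=H(m)$ then satisfy the second condition of the theorem.

Conversely, suppose that the subgroups $H_n$ are given. By recursive compactness, we can compute finite sets $A_n$ of points from the distinguished dense sequence whose $2^{-n}$-balls cover $X$. Let $Y$ consist of all $(x,(a_n)_n)\in X\times\prod_nA_n^F$ such that
$$d\big(a_n(g),g^{-1}x\big)\le2^{1-n}\quad\text{and}\quad a_n(gh)=a_n(g)\qquad(n\in\mathbb N,\ g\in F,\ h\in H_n).$$
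This set is effectively closed and $F$-invariant. For $w\in N$ we have
$$a_n(w^{-1}g)=a_n(g\cdot g^{-1}w^{-1}g)=a_n(g),$$
so the action descends to $G$.

To lift a point $x$, choose a representative $g$ of each left coset of $H_n$. Give $a_n$ on $gH_n$ a constant value within $2^{-n}$ of $g^{-1}x$. This value is within $2^{1-n}$ of $(gh)^{-1}x$ for every $h\in H_n$, so the lift belongs to $Y$.

Finally, $x=\lim_n a_n(1)$. Forgetting $x$ therefore gives a computable zero-dimensional extension. ∎

### 6.2. A circle action with no effective zero-dimensional extension

*Proof of Theorem D(1).* For $n\ge0$, let $\theta_n=2^{-j}$ if the $n$-th Turing machine halts in exactly $j$ steps, and let $\theta_n=0$ if it never halts. Put $\theta_n=0$ for $n<0$. These real numbers are uniformly computable.

On the circle $X=\mathbb R\cup\{\infty\}$, with the chordal metric $d$, define three homeomorphisms that fix $\infty$. The first is $t(x)=x+1$. The other two are given, for $n\in\mathbb Z$ and $u\in[0,1]$, by
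$$f(n+u)=n+\frac{e^{\theta_n}u}{e^{\theta_n}u+1-u},\qquad b(u)=\frac{u^2}{u^2+(1-u)^2},$$
with $b$ equal to the identity outside $[0,1]$. Each map is computable on $\mathbb R$ and moves real points by at most $1$, so it is computable on $X$.

In the coordinate $s=\log(u/(1-u))$, the map $f$ acts on $(n,n+1)$ by $s\mapsto s+\theta_n$, and $b$ acts on $(0,1)$ by $s\mapsto2s$. Thus $G=\langle t,f,b\rangle$ is an extension of a subgroup of $\operatorname{Aff}(\mathbb R)^{\mathbb Z}$ by $\mathbb Z$, and is solvable.

Put $f_n=t^{-n}ft^n$ and $w_n=bf_nb^{-1}f_n^{-1}$. The word $w_n$ acts as the identity outside $(0,1)$ and as $s\mapsto s+\theta_n$ inside it.

Suppose that a zero-dimensional EDS $Y$ factors onto $X$ by a continuous map, not necessarily computable. Take a computable representative $Y\subset\{0,1\}^{\mathbb N}$. Choose $m$ so that every cylinder of length $m$ has image of diameter less than $d(0,1)$.

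If $\theta_n=0$, then $w_n$ is trivial in $G$, so $w_n\in H(m)$. If $\theta_n>0$, then the $\langle w_n\rangle$-orbit of $1/2$ accumulates at both $0$ and $1$. It cannot lie in the image of a single cylinder, so $w_n\notin H(m)$. By Lemma 6.1, the set of machines that never halt is recursively enumerable, which is a contradiction. ∎

### 6.3. A finitely presented obstruction to faithfulness

*Proof of Theorem D(2).* We borrow Miller's use of inseparable sets in a presentation [M1]. Let $I_0,I_1\subset\mathbb N$ be disjoint recursively enumerable sets that no decidable set separates. The recursively presented group
$$L=\big\langle u,v_0,v_1,\dots\ \big|\ v_n=1\ (n\in I_0),\ \ v_n=u\ (n\in I_1)\big\rangle$$
is free, and $u$ has infinite order.

By the Higman–Neumann–Neumann and Higman embedding theorems [LS, Chapter IV], $L$ embeds in a finitely presented group $L'$, with a word for $v_n$ computable from $n$. The Adian–Rabin construction gives the following [M2, Lemma 3.6]: if $u\ne1$ in a finitely presented group $L'$, then $L'$ embeds in a finitely presented group $G$ that is the normal closure of $u$. Fix this infinite group $G$.

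Suppose that $\pi\colon Y\to[0,1]$ is a faithful computable zero-dimensional extension of the trivial action. Fix a rational $t\in[0,1]$, and let $\nu$ be the unique invariant measure on the effectively closed set $\pi^{-1}(t)$.

Represent measures by their values on cylinders. Additivity, invariance and being supported on $\pi^{-1}(t)$ are effectively closed conditions in a Hilbert cube. Since $\nu$ is their only solution, it is computable. In particular, for any clopen $C\subset Y$, the numbers $\nu(C\triangle v_nC)$ are uniformly computable.

If $u$ moved a point of $\operatorname{supp}\nu$, there would be a clopen $C$ with $\beta=\nu(C\triangle uC)>0$. Then $\nu(C\triangle v_nC)$ would equal $0$ on $I_0$ and $\beta$ on $I_1$. Computing it to within a fixed rational error less than $\beta/3$ would separate these sets. Hence $u$ fixes $\operatorname{supp}\nu$ pointwise. The support is invariant and the conjugates of $u$ generate $G$, so all of $G$ fixes it pointwise.

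The closed set $\operatorname{Fix}_G(Y)$ therefore meets the fiber over every rational, and so maps onto $[0,1]$. Faithfulness makes this map injective, since two fixed points in one fiber would give two lifts of a Dirac measure. Thus $[0,1]$ is homeomorphic to a subset of the zero-dimensional space $Y$, which is impossible. ∎

## 7. Further remarks and questions

Freeness cannot be added to Theorem B either. In a free computable system, a word is nontrivial exactly when its set of fixed points is empty, which is semi-decidable. A recursively presented group with such an action therefore has decidable word problem. This is Jeandel's argument for subshifts [J].

Two questions remain open here. The first arises because Theorem D(2) uses the computability of the factor map, whereas Theorem D(1) does not.

**Question 7.1.** Does Theorem D(2) remain true if the extension is effective but the factor map is only required to be continuous?

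The second asks whether Theorems B and C can be combined.

**Question 7.2.** Let $G$ be infinite, and suppose that $X$ satisfies the equivalent conditions of Theorem C. Does $X$ have a principal computable zero-dimensional extension?
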